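\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}

\title{Nonlinear fixed-distance codes via complex spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yekhanin recently proved that, for fixed $q\ge2$ and $d\ge4$, there are $q$-ary codes of length $n$ and minimum distance at least $d$ with redundancy at most $(d-3)\log_q n+O(\sqrt{\log n})$. We give a short elementary proof, with the same error term.

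Yekhanin labels the code positions by points of a real sphere, and uses Chebotarev's density theorem to arrange that the remaining error patterns have real ratios. We use a complex sphere. A complex line meets it in a circle, and on a circle complex conjugation supplies one extra moment equation for free. As a result every prime of the right size can be used, and the proof needs no Galois theory, algebraic geometry or density theorem.
\end{abstract}

\noindent\textbf{Keywords.} Nonlinear codes, redundancy, moment checksums, Behrend construction, complex spheres.

\section{Introduction}\label{sec:introduction}
Fix integers $q\ge2$ and $d\ge4$. Write $A_q(n,d)$ for the maximum number of words in $\{0,\ldots,q-1\}^n$ with pairwise Hamming distances at least $d$, and $\rho_q(n,d)=n-\log_q A_q(n,d)$ for the optimal redundancy. All implied constants depend only on $q$ and $d$, and $\log$ means the natural logarithm.

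Packing Hamming balls shows that
\begin{equation}\label{eq:hamming}
 \rho_q(n,d)\ge\left\lfloor\frac{d-1}2\right\rfloor\log_q n-O(1).
\end{equation}
The purpose of this paper is to give a simple proof of the following bound in the other direction.

\begin{theorem}[Yekhanin \cite{Y}]\label{thm:main}
Given integers $q\ge2$ and $d\ge4$, there is a constant $C_{q,d}>0$ for which
\[
 A_q(n,d)\ge\frac{q^n}{n^{d-3}\exp\bigl(C_{q,d}\sqrt{\log n}\bigr)}
\]
holds at every sufficiently large length $n$. Hence $\limsup_{n\to\infty}\rho_q(n,d)/\log_q n\le d-3$.
\end{theorem}

Comparison with \eqref{eq:hamming} settles the leading term at two distances.

\begin{corollary}[\cite{Y}]\label{cor:fourfive}
If $d\in\{4,5\}$, then $\rho_q(n,d)=(d-3)\log_q n+O(\sqrt{\log n})$.
\end{corollary}

\subsection{Prior work and what is new}
Over large alphabets, BCH codes have $d-2$ as the coefficient of $\log_q n$. Dumer \cite{Dumer} obtained $7/3$ for $d=5$ and $3$ for $d=6$. Yekhanin and Dumer \cite{YD} reached $d-3+1/(d-2)$ in general. They showed that the minimum-weight words of certain BCH codes are supported on affine lines, and removed these words with a norm check. Yekhanin \cite{Y} replaced that check by a version of Behrend's sphere \cite{Behrend} over a real number field. His is the only earlier proof of Theorem~\ref{thm:main} known to us.

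We keep the framework of \cite{Y}: moment checksums, a fixed polynomial that constrains the ratios in an undetected error pattern, and a sphere whose coordinates are small algebraic integers. The new step is Lemma~\ref{lem:sphere}, which shows in a few lines that a sphere excludes \emph{complex} error patterns as well as real ones. This removes the deepest part of \cite{Y}, where Frobenius automorphisms and Chebotarev's theorem produce primes at which the ratios have real lifts. The ratios also no longer have to lie in the prime field, so the affine-line theorem is not needed. Finally, we construct the fixed polynomial directly, without B\'ezout's bound or the finiteness theorem for polynomial ideals.

Beyond basic facts about finite fields and integer lattices, the proof uses only Vandermonde determinants, Bertrand's postulate, and the algebraic dependence of $r+1$ polynomials in $r$ variables.

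Several of the devices have older sources. The normalization and the Jacobian in Lemma~\ref{lem:polynomial} come from \cite{YD}. Using algebraic dependence to control nonsingular zeros is an idea of Wooley \cite{Wooley}; see also \cite{BSVX}. Where that argument applies Hensel lifting, it is enough for us to take a lowest-order term. That conjugation yields extra checks on the unit circle is familiar, over finite fields, from Zetterberg's codes \cite{Zetterberg}. The use of spheres to avoid configurations that lie on no sphere is classical in Euclidean Ramsey theory \cite{EGMRSS}.

\subsection{Overview of the method}
\noindent\textbf{One equation short.}
Label the positions by distinct \emph{locators} $x_i$ in a finite field, and prescribe the sums $\sum_i u_ix_i^j$ of a word $u$ for $0\le j\le d-3$. Two words with equal sums that differ in $d-1$ places give $d-2$ linear equations on their $d-1$ differences. With one more consecutive power, the system would be an invertible Vandermonde system.

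\smallskip\noindent\textbf{A circle supplies the missing equation.}
Suppose for a moment that these $d-1$ locators were complex numbers of absolute value one. The differences are integers, so conjugating the equation for $j=1$ would give the equation for $j=-1$, which is the extra power we need. The equations are invariant under affine maps, so any other circle would do as well.

\smallskip\noindent\textbf{Getting onto a circle.}
We take as locators the reductions of lattice points on a sphere in $\C^m$. Up to affine maps, an undetected error pattern consists of roots of one fixed polynomial. This allows us to lift the whole pattern, with its moment equations, to a complex line in $\C^m$. That line cuts the sphere in a circle.

\subsection{Organization}
Section~\ref{sec:moments} introduces the checksums and the fixed polynomial. Section~\ref{sec:sphere} contains the geometric lemma. Section~\ref{sec:locators} builds the locators and proves Theorem~\ref{thm:main}. Section~\ref{sec:limitations} comments on going further.

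\subsection{Disclosure of AI use}
The argument and the text were produced by Claude, an AI model made by Anthropic, starting from \cite{Y}.

\section{Moment checksums}\label{sec:moments}
Set $r=d-3\ge1$ and $s=d-1=r+2$. Every field below is assumed to have characteristic zero or characteristic greater than $q+d$. We use the convention $0^0=1$.

\subsection{From locator sets to codes}
The definition and the two lemmas in this subsection follow \cite[Section~3]{Y}.

\begin{definition}\label{def:dependency}
Distinct elements $x_1,\ldots,x_w$ of a field, with $1\le w\le s$, form a \emph{dependency} if there are integer weights $\delta_i$ with $0<|\delta_i|<q$ and
\begin{equation}\label{eq:dependency}
 \sum_{i=1}^w\delta_ix_i^j=0\qquad(0\le j\le r).
\end{equation}
A set that contains no dependency is \emph{admissible}.
\end{definition}

\begin{lemma}\label{lem:code}
If a finite field $F$ of characteristic $p$ has an admissible subset of size $n$, then $A_q(n,d)\ge q^n/(p|F|^r)$.
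\end{lemma}
\begin{proof}
Call the elements $x_1,\ldots,x_n$. As $u$ ranges over $\{0,\ldots,q-1\}^n$, the vector $\bigl(\sum_iu_ix_i^j\bigr)_{0\le j\le r}$ takes at most $p|F|^r$ values. Keep the words that have the most frequent value. If two of them differed in at most $s$ positions, the locators of those positions would form a dependency, with the differences of symbols as weights.
\end{proof}

\begin{lemma}\label{lem:affine}
A dependency has exactly $s$ elements. Its image under a map $x\mapsto a+bx$ with $b\ne0$ is a dependency with the same weights.
\end{lemma}
\begin{proof}
For $w\le r+1$, the first $w$ equations in \eqref{eq:dependency} have an invertible Vandermonde matrix, although the weights are nonzero in the field. So $w=s$. The second claim holds because $(a+bx)^j$ is a linear combination of $1,x,\ldots,x^j$.
\end{proof}

\subsection{One polynomial for all ratios}
The \emph{ratios} of a dependency $x_1,\ldots,x_s$ are
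\[
 y_i=\frac{x_i-x_1}{x_2-x_1}\qquad(1\le i\le s).
\]
By Lemma~\ref{lem:affine} they form a dependency with the same weights, and $y_1=0$, $y_2=1$.

\begin{lemma}\label{lem:polynomial}
There are a nonzero integer $M$ and a monic polynomial $P\in\Z[T]$, depending only on $q$ and $d$, such that the ratios of every dependency, in every field, satisfy $P(My_i)=0$ for all $i$.
\end{lemma}
\begin{proof}
Fix the weights $\delta=(\delta_1,\ldots,\delta_s)$ and an index $k\in\{3,\ldots,s\}$. In the $r$ variables $Y=(Y_3,\ldots,Y_s)$, put
\[
 f_j(Y)=\delta_2+\sum_{i=3}^s\delta_iY_i^j\qquad(1\le j\le r).
\]
The $r+1$ polynomials $Y_k,f_1,\ldots,f_r$ are algebraically dependent over $\Q$. So there is a polynomial identity
\begin{equation}\label{eq:identity}
 \sum_{\nu}g_\nu(Y_k)\,f_1(Y)^{\nu_1}\cdots f_r(Y)^{\nu_r}=0,
\end{equation}
where the sum is finite and the $g_\nu\in\Z[T]$ are not all zero. Among the nonzero $g_\nu$, choose one for which $|\nu|=\nu_1+\cdots+\nu_r$ takes its least value $\mu$, and call it $g_{\delta,k}$.

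Now take a dependency with weights $\delta$ in any field, with ratios $y_i$, and write $y=(y_3,\ldots,y_s)$. Since $f_j(y)=0$, in new variables $X=(X_3,\ldots,X_s)$ we have
\[
 f_j(y+X)=L_j(X)+(\text{terms of degree at least }2),\qquad
 L_j(X)=\sum_{i=3}^sj\delta_iy_i^{j-1}X_i.
\]
Substitute $Y=y+X$ in \eqref{eq:identity} and keep the terms of degree $\mu$ in $X$. This gives
\[
 \sum_{|\nu|=\mu}g_\nu(y_k)\,L_1^{\nu_1}\cdots L_r^{\nu_r}=0.
\]
The matrix $(j\delta_iy_i^{j-1})$ is invertible, being a Vandermonde matrix with its rows and columns multiplied by nonzero scalars. Thus $L_1,\ldots,L_r$ are a new system of coordinates, and distinct monomials in them are linearly independent. It follows that $g_{\delta,k}(y_k)=0$.

Let $g$ be the product of $T(T-1)$ and the finitely many polynomials $g_{\delta,k}$. It is a nonzero integer polynomial that vanishes at every ratio. Let $N$ be its degree and $M$ its leading coefficient. Then $P(T)=M^{N-1}g(T/M)$ is monic with integer coefficients, and $P(MT)=M^{N-1}g(T)$.
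\end{proof}

\section{A complex sphere}\label{sec:sphere}
Give $\C^m$ its standard Hermitian inner product, with norm $\|\cdot\|$.

\begin{lemma}[No dependency fits on a sphere]\label{lem:sphere}
Let $z_1,\ldots,z_s$ be a dependency in $\C$, and let $a,b\in\C^m$ with $b\ne0$. Then the vectors $a+z_ib$ do not all have the same norm.
\end{lemma}
\begin{proof}
Write $a=a_0+cb$ with $c\in\C$ and $a_0$ orthogonal to $b$, so that
\[
 \|a+z_ib\|^2=\|a_0\|^2+|c+z_i|^2\|b\|^2.
\]
If these norms are equal, the numbers $c+z_i$ share an absolute value $\tau$, which is positive because they are distinct. By Lemma~\ref{lem:affine}, the points $\zeta_i=(c+z_i)/\tau$ form a dependency on the unit circle. Its weights $\delta_i$ are real, so conjugating $\sum_i\delta_i\zeta_i=0$ gives $\sum_i\delta_i\zeta_i^{-1}=0$. Together with \eqref{eq:dependency}, this says
\[
 \sum_{i=1}^s(\delta_i\zeta_i^{-1})\,\zeta_i^{\,j}=0\qquad(0\le j\le r+1=s-1).
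\]
The Vandermonde matrix of the $\zeta_i$ is invertible, so every $\delta_i\zeta_i^{-1}$ is zero, a contradiction.
\end{proof}

\begin{example}\label{ex:triangle}
For $d=5$ and $q\ge4$, the origin and the three cube roots of unity form a dependency with weights $(-3,1,1,1)$. No three of these points lie on a real line. In \cite{Y} this pattern is avoided by choosing a finite field without primitive cube roots of unity. Lemma~\ref{lem:sphere} handles it directly, since no circle passes through the vertices of an equilateral triangle and its center.
\end{example}

\section{The locator set}\label{sec:locators}
\subsection{Exact lifting}
Take $M$ and $P$ from Lemma~\ref{lem:polynomial}. Let $\Omega$ be the set of complex roots of $P$, and let $R=\Z[\Omega]\subseteq\C$ be the ring they generate. As $P$ is monic, the monomials in these roots with all exponents below $\deg P$ span $R$ over $\Z$. So $R$ is a finitely generated torsion-free abelian group, and we may fix a $\Z$-basis $\omega_1,\ldots,\omega_D$. These objects depend only on $q$ and $d$. For an integer $H\ge1$ let
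\[
 B_H=\{c_1\omega_1+\cdots+c_D\omega_D:\ c_1,\ldots,c_D\in\{0,\ldots,H-1\}\}.
\]
The next lemma is a form of the norm argument in \cite[Section~4]{Y}.

\begin{lemma}\label{lem:lifting}
There is an $\varepsilon\in(0,1)$, depending only on $q$ and $d$, with the following property. Let $\varphi:R\to\F_Q$ be a surjective ring homomorphism, and suppose that $H=\lfloor\varepsilon Q^{1/D}\rfloor\ge1$. Then $\ker\varphi$ contains no nonzero number of any of the forms
\begin{equation}\label{eq:small}
 v-u,\qquad M(v'-u)-\alpha(v-u),\qquad\sum_{i=1}^s\delta_i\alpha_i^j,
\end{equation}
where $u,v,v'\in B_H$, $\alpha,\alpha_i\in\Omega$, $0\le j\le r$, and the $\delta_i$ are integers with $|\delta_i|<q$.
\end{lemma}
\begin{proof}
Each number $z$ in \eqref{eq:small} has coordinates $O(H)$ in our basis; those of the third kind even range over a fixed finite set. Multiplication by $z$ on $R$ therefore has an integer matrix with entries $O(H)$. The absolute value of its determinant is at most $(CH)^D$, for some $C\ge1$ depending only on $q$ and $d$. If $z\ne0$, multiplication by $z$ is injective and this absolute value is the index of $zR$ in $R$. If also $\varphi(z)=0$, then $zR$ lies in $\ker\varphi$, which has index $Q$. Hence $Q\le(CH)^D\le(C\varepsilon)^DQ$, which is false for $\varepsilon=1/(2C)$.
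\end{proof}

\subsection{The construction}
\begin{proposition}\label{prop:locators}
Let $\varphi$, $Q$ and $H$ be as in Lemma~\ref{lem:lifting}. For every $m\ge1$, the field $F=\F_{Q^m}$ has an admissible subset of size at least $H^{Dm}/(mH^2)^{D^2}$.
\end{proposition}
\begin{proof}
Each of the $H^{Dm}$ vectors $v\in B_H^m\subseteq\C^m$ can be written as $\sum_k\omega_k\mathbf c_k$ with $\mathbf c_k\in\{0,\ldots,H-1\}^m$. Then
\[
 \|v\|^2=\sum_{k,l=1}^D\omega_k\overline{\omega_l}\,\langle\mathbf c_k,\mathbf c_l\rangle,
\]
and the $D^2$ inner products are integers in $[0,mH^2)$. So there is a set $V\subseteq B_H^m$ of at least $H^{Dm}/(mH^2)^{D^2}$ vectors of equal norm.

Identify $F$ with $\F_Q^m$ as a vector space over its subfield $\F_Q$, and apply $\varphi$ to vectors coordinatewise. This map $R^m\to F$ is additive and satisfies $\varphi(\alpha v)=\varphi(\alpha)\varphi(v)$ for $\alpha\in R$. It is injective on $V$ by Lemma~\ref{lem:lifting}. We claim that $\varphi(V)$ is admissible.

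Suppose that $v_1,\ldots,v_s\in V$ and that the points $x_i=\varphi(v_i)$ form a dependency, with weights $\delta_i$ and ratios $y_i$. Applying $\varphi$ to the factorization of $P$ into monic linear factors over $R$ shows that every root of $P$ in $F$ belongs to $\varphi(\Omega)$. By Lemma~\ref{lem:polynomial} we can therefore choose $\alpha_i\in\Omega$ with $\varphi(\alpha_i)=My_i$. Then
\begin{align*}
 \varphi\bigl(M(v_i-v_1)-\alpha_i(v_2-v_1)\bigr)&=M(x_i-x_1)-My_i(x_2-x_1)=0&&(1\le i\le s),\\
 \varphi\Bigl(\sum_i\delta_i\alpha_i^j\Bigr)&=M^j\sum_i\delta_iy_i^j=0&&(0\le j\le r).
\end{align*}
Lemma~\ref{lem:lifting}, used in each coordinate for the first line, turns these into equalities over $\C$:
\[
 v_i=v_1+\alpha_i\,\frac{v_2-v_1}M\quad(1\le i\le s),\qquad\quad
 \sum_i\delta_i\alpha_i^j=0\quad(0\le j\le r).
\]
The $v_i$ are distinct, so the $\alpha_i$ are distinct and form a dependency in $\C$. Since the $v_i$ have equal norms, this contradicts Lemma~\ref{lem:sphere} with $a=v_1$ and $b=(v_2-v_1)/M$.
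\end{proof}

\subsection{Choosing the parameters}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n$ be large and put $\ell=\sqrt{\log n}$. Take any prime $p$ with $e^\ell\le p\le2e^\ell$; one exists by Bertrand's postulate, and it exceeds $q+d$. The ring $R/pR$ has $p^D$ elements. Its quotient by a maximal ideal is a field of characteristic $p$, so there is a surjective homomorphism $\varphi:R\to\F_Q$ with $p\le Q\le p^D$. Put $H=\lfloor\varepsilon Q^{1/D}\rfloor$. Then $\log H=\Theta(\ell)$ and $Q\le(2H/\varepsilon)^D$.

Let $m$ be the least integer with $H^{Dm}\ge nH^{3D^2}$. Then $m=O(\ell)$, so $m\le H$ for large $n$. Proposition~\ref{prop:locators} gives an admissible set of at least $H^{Dm}/H^{3D^2}\ge n$ elements in $F=\F_{Q^m}$. By the minimality of $m$,
\[
 |F|\le(2/\varepsilon)^{Dm}H^{Dm}\le(2/\varepsilon)^{Dm}\,nH^{3D^2+D}=n\,e^{O(\ell)}.
\]
Applying Lemma~\ref{lem:code} to any $n$ of these elements, we get
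\[
 A_q(n,d)\ge\frac{q^n}{p|F|^{d-3}}\ge\frac{q^n}{n^{d-3}\exp\bigl(O(\sqrt{\log n})\bigr)}.\qedhere
\]
\end{proof}

\section{Limitations and questions}\label{sec:limitations}
We have simplified the proof of Theorem~\ref{thm:main} but have not improved its bound. The geometric step does have room to spare. Lemma~\ref{lem:sphere} conjugates only the first moment. Conjugating all of them gives the equations for $-r\le j\le r$, which exclude weighted configurations of up to $2r+1$ points on a circle. This is the number that $r$ moments would have to handle in order to meet \eqref{eq:hamming}.

The restriction comes from the lifting. With more than $r+2$ points, the normalized equations have more unknowns than constraints. The proof of Lemma~\ref{lem:polynomial} then no longer applies, and we have no way to place the points on one complex line. Can some other choice of locators exploit the remaining conjugate equations? The first case is $r=2$ with five points, where a positive answer would give coefficient two at distance six.

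\end{document}
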